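\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{mainone}{Theorem 1}
\newtheorem*{maintwo}{Theorem 2}
\newtheorem*{mainthree}{Theorem 3}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newcommand{\Kb}{{\overline K}}
\newcommand{\Qb}{{\overline{\mathbb Q}}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
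\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\lra}{\longrightarrow}

\title[Endomorphisms of Projective Space]{A Shafarevich Theorem For
  Endomorphisms of Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  With a notion of good reduction for singular hypersurfaces, the
  finiteness theorem of Szpiro and Tucker is extended from the
  projective line to projective spaces of every dimension.  The only
  maps excluded are those having a fiber that lies on every component
  of the inverse image of the branch divisor.
\end{abstract}
\maketitle

\section{Introduction}

Shafarevich (\cite{Sha}) showed that a number field $K$ carries only
finitely many elliptic curves with good reduction outside a given
finite set of primes $S$, and Faltings (\cite{Fa1}) did the same for
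abelian varieties of any fixed dimension.  For rational functions the
obvious analog is false.  Szpiro and Tucker (\cite{ST}) found a true
one.  They require that the ramification points stay distinct modulo
each prime outside $S$, and likewise their images.  Among maps of given
degree with at least three ramification points, only finitely many have
this property, up to changes of coordinates on the source and the
target.

In \cite[5.2]{ST} they ask for a version in higher dimension, and they
identify the obstacle.  Their proof rests on the theorem of Birch and
Merriman (\cite{BM}) on binary forms, which has no evident substitute
in more variables.  Petsche, Szpiro-West, and Silverman (\cite{Pe, SW,
  Si}) have since proved further finiteness theorems on $\bP^1$.  On
$\bP^N$, Juul, Krieger, Looper, and Mavraki (\cite{JKLM}) obtain
finiteness for maps with a marked set of points that stays in general
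position after reduction.  As for forms in many variables, Evertse and
Gy{\H{o}}ry (\cite{EG}) treat products of linear forms, and there are
partial results for smooth hypersurfaces (\cite{JL, LV}).  The branch
divisor of a general endomorphism, however, is irreducible and very
singular.

We first say what good reduction means for such a divisor.  Let
$B \subset \bP^N$ be a hypersurface over any field, regarded as a closed
subset.  Let $\Lambda_i$ be the geometric generic linear subspace of
dimension $i$, and put
$$ e_i(B) = \chi(\Lambda_i \setminus B), \qquad
   e(B) = (e_1(B), \dots, e_N(B)), $$
where $\chi$ is the $\ell$-adic Euler characteristic.  When $N=1$ we
have $e_1(B) = 2 - |B|$.

\begin{defn}\label{good}
  Let $v$ be a finite place of $K$.  A hypersurface $B \subset \bP^N_K$
  has {\bf good reduction} at $v$ if $e(B_v) = e(B)$, where $B_v$ is the
  special fiber of the closure of $B$ in $\bP^N_{\fo_v}$.  A finite
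  morphism $\varphi$ from a smooth variety onto $\bP^N_K$ has {\bf
    critically good reduction} at $v$ if its branch divisor $B_\varphi$
  has good reduction at $v$.
\end{defn}

For $N=1$ this says that the branch points stay distinct, which is one
of the two conditions in \cite{ST}.  As there, an endomorphism has {\bf
  simple good reduction} at $v$ if it extends to an endomorphism of
$\bP^N_{\fo_v}$.  Two endomorphisms $\varphi, \psi$ are {\bf equivalent}
over a field $L$ if $\psi = \sigma \varphi \gamma$ with $\sigma, \gamma
\in \PGL_{N+1}(L)$.  The {\bf stabilizer} of a hypersurface is its
stabilizer in $\PGL_{N+1}$.  We will need one geometric condition on
$\varphi$:
\begin{itemize}
\item[$(*)$] over $\Kb$, no fiber of $\varphi$ is contained in all the
  irreducible components of $\varphi^{-1}(B_\varphi)$.
\end{itemize}

\begin{mainone}
  Let $S$ be a finite set of finite places of a number field $K$, and
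  let $N \geq 1$ and $d \geq 2$.  Consider the morphisms $\varphi:
  \bP^N_K \lra \bP^N_K$, given by forms of degree $d$, that satisfy
  $(*)$ and have critically good reduction outside $S$.
\begin{enumerate}
\item They form finitely many equivalence classes over $\Kb$.
\item Those that also have simple good reduction outside $S$, and whose
  branch divisor has finite stabilizer, form finitely many equivalence
  classes over $K$.
\end{enumerate}
\end{mainone}

When $N=1$, condition $(*)$ always holds, and the stabilizer is finite
exactly when there are at least three ramification points.  Thus (2) is
the theorem of \cite{ST} for equivalence over $K$, with simple good
reduction replacing the condition on ramification points (see
\cite{CPT} for a comparison).  For any $N$, if each fiber of $\varphi$
contains an unramified point, then $(*)$ holds and the stabilizer is
finite.  For $d \geq 3$ such maps form a dense open set.

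The substitute for the theorem of Birch and Merriman concerns
hypersurfaces that break into pieces on a covering, as a binary form
breaks into linear factors.

\begin{defn}\label{split}
  A hypersurface $B \subset \bP^N_\bC$ is {\bf split} if there are a
  finite Galois covering $\pi: Y \lra \bP^N$, {\'e}tale outside $B$,
  with $Y$ normal and connected, and sections $u_0, \dots, u_n$ of some
  $\pi^*\CO(m)$, $m>0$, that have no common zero and whose product
  vanishes exactly on $\pi^{-1}(B)$.
\end{defn}

Let $\cH_b$ be the projective space of forms of degree $b$ in $N+1$
variables.

\begin{maintwo}
  Let $\cF \subset \cH_b$ be a constructible set over $\Qb$ whose
  complex points are reduced equations of split hypersurfaces.  Then the
  $K$-points of $\cF$ with good reduction outside $S$ lie in finitely
  many orbits of $\PGL_{N+1}(\Kb)$.
\end{maintwo}

Theorem 2 also gives a finiteness theorem for projections of
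canonically polarized, Calabi-Yau, and Fano varieties; this is Theorem
3 in Section \ref{last}.

Here is the plan of the proof.  Section \ref{notions} shows that good
reduction forces local monodromy to be trivial.  Section \ref{dioph}
gives a criterion for integral points not to be dense.  It follows the
proof of Siegel's theorem by Corvaja and Zannier (\cite{CZ}), who apply
the subspace theorem on unramified coverings (see also \cite{Le, MR,
  RV}).  In Section \ref{jac} we use the Jacobian of $\varphi$ on the
different sheets to split $B_\varphi$, and we encode $B_\varphi$ in one
simple perverse sheaf on a torus.  Faltings and Zannier (\cite{Fa2,
  Za}) used the Galois closure to study integral points outside a fixed
branch divisor; here the divisor varies.  In Section \ref{mellin} we
twist the sheaf by a general character to obtain the coverings that the
criterion requires.  The use of such twists in a Shafarevich problem is
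due to Lawrence and Sawin (\cite{LS}), and Ji (\cite{Ji}) adapted their
$p$-adic method to certain hypersurfaces in tori.  The theorems are
proved in Section \ref{proofs}.

We view $\Kb = \Qb$ inside $\bC$ and use the classical topology.
Constructions over a geometric generic point are made by embedding its
residue field in $\bC$.

\section{Comparison with other notions of good reduction}\label{notions}

A smooth hypersurface with smooth reduction has good reduction in our
sense.  For a reduced plane curve of degree $b$ and total Milnor number
$\mu$ in characteristic zero, we have $e = (2-b,\, b^2-3b+3-\mu)$.  In
characteristic zero generally, $e(B)$ carries the same information as
the polar degrees of $B$ (\cite{DP}).

The function $e$, applied to the zero set of a form, is constructible
on $\cH_b$ over $\bZ[1/\ell]$, because higher direct images with
compact support are constructible.  So every $B$ has good reduction at
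almost all places.  We will also use the following consequence.
\begin{itemize}
\item[$(\dagger)$] If $e$ omits a given value on a closed subset of
  $\cH_b$ over $K$, then it omits that value on the reduction of this
  subset at almost every place.
\end{itemize}

A weaker condition is tentatively proposed in \cite[5.2]{ST}, namely
that the components of the ramification divisor, and those of its
image, meet properly after reduction.  This is not enough.  For $a \in
\bZ$ let
$$ \varphi_a = [x^4 : y^4 : z^4 + x^3 y + a x^2y^2 + x y^3]. $$
This map has simple good reduction everywhere.  It ramifies along the
three coordinate lines, so it satisfies $(*)$.  Its branch divisor
consists of two lines and a quartic, which stay integral and have no
common point modulo every odd prime.  An equivalence between two of
these maps must preserve the line $z=0$ and the pair of lines $xy=0$.
It follows that $a^2$ is an invariant, so there are infinitely many
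classes.

The next proposition explains why Definition \ref{good} does better.
Let $\Delta$ be a small disc, with coordinate $t$, on a smooth complex
curve mapping to $\cH_b$.  Write $U_t = \bP^N \setminus B_t$, let $\cU
\subset \bP^N \times \Delta$ be the union of the $U_t$, and let $\cU^*
= \cU \setminus U_0$.  For $y \in U_0$, let $\gamma_y$ be a small loop
around $(y,0)$ in $\{y\} \times \Delta$.

\begin{proposition}\label{acyclic}
  Let $t \neq 0$.  If $i$ is the first index with $e_i(B_t) \neq
  e_i(B_0)$, then $(-1)^i e_i(B_t) > (-1)^i e_i(B_0)$.  If $e(B_t) =
  e(B_0)$, then:
\begin{enumerate}
\item $\pi_1(\cU^*) = \pi_1(U_t) \times \langle \gamma_y \rangle$ and
  $\pi_1(\cU) = \pi_1(U_t)$;
\item for every local system $\cL$ on $\cU$, the monodromy on
  $H^*_c(U_t, \cL)$ is trivial, and $H^*(\cU, \cL) \lra H^*(U_0, \cL)$
  is an isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
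  Let $j$ be the inclusion of $\cU$ in $\bP^N \times \Delta$.  Its
  complement is a divisor, so $j_!\cL[N+1]$ is perverse.  Let $\Phi$ be
  its perverse sheaf of vanishing cycles.  Vanishing cycles commute with
  restriction to a general linear subspace and with proper direct
  images, so
  $$ \chi(\Lambda_i, \Phi) = (-1)^N \operatorname{rank}(\cL)
     \left( e_i(B_t) - e_i(B_0) \right). $$
  Suppose that $\Phi \neq 0$ and that its support has codimension $i$;
  necessarily $i \geq 1$.  The subspaces of smaller dimension miss the
  support.  On $\Lambda_i$, the complex $\Phi$ is nonzero, has finite
  support, and lies in degree $i-N$.  This proves the first assertion.
  It also shows that $e(B_t) = e(B_0)$ implies $\Phi=0$ for every $\cL$.

  In that case the nearby cycles of $j_!\cL$ are $j_{0!}\cL$, where $j_0$
  is the inclusion of $U_0$.  This gives the first half of (2).  Applying
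  it to $\cL^\vee$ and dualizing, we find that $Rj_*\cL$ has no vanishing
  cycles and restricts to $Rj_{0*}\cL$.  This gives the second half.

  For (1), take a general line $\Lambda$ and a point $y \in \Lambda \cap
  U_0$.  Since $e_1$ is constant, the family $\Lambda \cap U_t$ is
  topologically trivial over $\Delta$.  By Zariski's theorem
  $\pi_1(\Lambda \cap U_t)$ maps onto $\pi_1(U_t)$, so $\gamma_y$
  commutes with $\pi_1(U_t)$.  Filling in the irreducible divisor $U_0$
  kills its meridian $\gamma_y$ and nothing else.
\end{proof}

In particular, on an irreducible subvariety of $\cH_b$ in
characteristic zero, the locus where $e$ takes its generic value is
open.

\section{Finiteness theorems and unramified coverings}\label{dioph}

We use the subspace theorem of Schmidt and Schlickewei in the following
form (see \cite[Chapter 7]{BG}).  Let $S'$ be the union of $S$ and the
infinite places.  For $v \in S'$, let $L_{v,1}, \dots, L_{v,h}$ be
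independent linear forms on $K^h$.  Then for $C, \epsilon > 0$, the
nonzero $z \in \fo_S^h$ with
$$ \prod_{v \in S'} \prod_{j=1}^h |L_{v,j}(z)|_v \leq C\, H(z)^{-\epsilon} $$
lie in finitely many proper subspaces.

\begin{proposition}\label{siegel}
  Let $W$ be a smooth, geometrically connected, projective variety over
  $K$ of dimension $w \geq 1$.  Let $W^\circ$ be the complement of a
  simple normal crossings divisor, and let $\Gamma$ be a residually
  finite quotient of $\pi_1(W^\circ)$.  Let $L = \sum l_i D_i$ be a big
  effective divisor supported outside $W^\circ$, and let $\Sigma \subset
  W^\circ(K)$.  Suppose that
\begin{enumerate}
\item the loop around each $D_i$ has infinitely many conjugates in
  $\Gamma$;
\item $\Sigma$ is $S$-integral with respect to $L$; and
\item for each finite quotient of $\Gamma$, the points of $\Sigma$ lift
  to the corresponding covering of $W^\circ$ over a single number field.
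\end{enumerate}
Then $\Sigma$ is not Zariski dense.
\end{proposition}
\begin{proof}
  We may enlarge $K$ and $S$ at any time, and we take the $D_i$
  geometrically irreducible.  Put $l = \sum l_i$ and $\tau = 4l$.  Choose
  $A$ such that $A$, $A - L$, and all $A + D_i$ are very ample.

  Let $Q$ be a finite quotient of $\Gamma$, and let $p: W_Q \lra W$ be
  the normalization of $W$ in the corresponding covering.  Locally $p$ is
  a quotient of a Kummer covering, so the irreducible components of
  $p^{-1}(D_i)$ are disjoint.  Thus $p^*D_i$ is a sum of disjoint Cartier
  divisors $E$ with irreducible support.  The stabilizer $Q_E$ of $E$
  centralizes the inertia group.  By (1) and residual finiteness, we can
  therefore make all the indices $[Q:Q_E]$ as large as we like.

  The scheme $E$ is finite of degree $|Q_E|$ over $D_i$, and $\CO(E)|_E =
  p^*\CO(D_i)|_E$.  Hence the codimension of $H^0(m p^*L - m\tau E)$ in
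  $H^0(m p^*L)$ is at most
  \begin{align*}
    \sum_{k=0}^{m\tau-1} h^0\bigl(E, p^*(mL - kD_i)\bigr)
    &\leq m\tau\, h^0\bigl(E, m(1+\tau)p^*A\bigr) \\
    &\leq \bigl(C_0 |Q_E| + o(1)\bigr) m^w,
  \end{align*}
  where $C_0$ does not depend on $Q$.  On the other hand, $h^0(mp^*L)$ is
  asymptotic to $|Q| \vol(L) m^w / w!$.  Fix $Q$, and then $m$, so that
  for every $E$ this codimension is at most half of $h = h^0(mp^*L)$.

  By (3) we may suppose that each $x \in \Sigma$ lifts to a point $y \in
  W_Q(K)$.  Let $z \in K^h$ be the vector of values at $y$ of a fixed
  basis of $H^0(mp^*L)$, viewed as rational functions.  Write $\lambda$
  for local heights.  By (2) we may assume that $z \in \fo_S^h$, and we
  have
  $$ h_L(x) = \sum_{v \in S'} \lambda_{L,v}(x) + O(1), \qquad
     \log H(z) \leq m h_L(x) + O(1). $$
  The divisors $E$ over a given $D_i$ are disjoint.  So for each $v \in
  S'$ there is an $E_v$ with $\lambda_{E_v,v}(y) \geq \lambda_{L,v}(x)/l
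  - O(1)$.  After dividing $\Sigma$ into finitely many parts, we may
  assume that $E_v$ does not depend on $x$.

  Choose a basis of $H^0(mp^*L)$ at least half of which lies in
  $H^0(mp^*L - m\tau E_v)$.  Its values at $y$ are independent linear
  forms $L_{v,j}(z)$, and
  $$ \sum_j \log |L_{v,j}(z)|_v \leq
     \left( hm - \frac{h}{2}\cdot \frac{m\tau}{l} \right)
     \lambda_{L,v}(x) + O(1) = -hm \lambda_{L,v}(x) + O(1). $$
  The sum over $v \in S'$ is at most $-h \log H(z) + O(1)$.  By the
  subspace theorem, the points $y$ lie in the zero sets of finitely many
  nonzero rational functions.
\end{proof}

\section{Jacobians and coverings of tori}\label{jac}

\begin{lemma}\label{jacobian}
  Let $\varphi: X \lra \bP^N$ be finite and surjective of degree at least
  two, with $X$ smooth and connected.  Let $R_1, \dots, R_k$ be effective
  divisors on $X$, each $\bQ$-linearly equivalent to a positive multiple
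  of $\varphi^*\CO(1)$, whose images have union $B_\varphi$.  If no fiber
  of $\varphi$ is contained in all the $R_j$, then $B_\varphi$ is split.
\end{lemma}
\begin{proof}
  Let $\pi: Y \lra \bP^N$ be the Galois closure, and let $p_i: Y \lra X$
  be the morphisms with $\varphi p_i = \pi$.  Suitable multiples of the
  divisors $p_i^*R_j$ are cut out by sections of one bundle
  $\pi^*\CO(m)$.  For $y \in Y$, the points $p_i(y)$ fill the fiber of
  $\varphi$ over $\pi(y)$.  So these sections have no common zero, and
  their product vanishes exactly over $B_\varphi$.
\end{proof}

For an endomorphism satisfying $(*)$, we take the $R_j$ to be the
components of $\varphi^{-1}(B_\varphi)$.  If every fiber contains an
unramified point, the ramification divisor alone suffices.  The sections
are then powers of the Jacobian on the various sheets, and the Galois
group permutes them transitively up to scalars.

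Now let $B$ be any split hypersurface, and let $G$ be the Galois group
of $\pi$.  We normalize the data of Definition \ref{split} as follows.
Add all conjugates of the $u_i$, and keep one section from each
proportionality class, so that $G$ permutes the lines $\bC u_i$.  Then
replace the $u_i$ by a common power, and divide $Y$ by the kernel of
this permutation action.  The action becomes faithful.

Put $U = \bP^N \setminus B$ and $Y^\circ = \pi^{-1}(U)$.  The map $u =
[u_0 : \dots : u_n] : Y \lra \bP^n$ is finite, and $Y^\circ$ is the
inverse image of the standard torus $T_0 \subset \bP^n$.  Let $\cA$ be
the group of automorphisms of $Y$ that permute the divisors $\dv(u_i)$.
It preserves an ample class, so it is a linear algebraic group.  It
contains $G$.

\begin{lemma}\label{aut}
  The identity component $\cA^0$ is a torus that commutes with $G$.  It
  is trivial if and only if $B$ has finite stabilizer.  This is the case
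  when $G$ permutes the lines $\bC u_i$ transitively.
\end{lemma}
\begin{proof}
  The group $\cA^0$ multiplies each $u_i/u_0$ by a scalar.  This gives a
  homomorphism $\cA^0 \lra T_0$, with finite kernel since $u$ is finite.
  So $\cA^0$ is a torus.

  Since $\bP^N$ is simply connected, $G$ is generated by elements $g$
  that fix a component $D$ of $\pi^{-1}(B)$ pointwise.  The torus $\cA^0$
  preserves $D$.  Let $\cA_D$ be its subgroup fixing $D$ pointwise.
  Conjugation by $g$ is trivial on $\cA^0/\cA_D$.  It is also trivial on
  $\cA_D$, which acts faithfully on the normal line at a general point of
  $D$.  So $g$ acts unipotently on the cocharacters of $\cA^0$.  As it
  has finite order, it acts trivially.

  Thus $\cA^0$ acts on $\bP^N = Y/G$, with finite kernel, and preserves
  $B$.  Conversely, an action of $\bG_a$ or $\bG_m$ preserving $B$ lifts
  after an isogeny to the {\'e}tale covering $Y^\circ$, and then to $Y$.
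  Finally, $\cA^0$ maps into the $G$-invariants of $T_0$, which are
  finite in the transitive case.
\end{proof}

For $s \in \bC^r$, let $x^s$ denote the local system on $\bG_m^r$
spanned by the branches of $\prod x_i^{s_i}$.  We need the following
results, proved for $\ell$-adic sheaves by Gabber and Loeser (\cite{GL})
and in the classical topology by Liu, Maxim, and Wang (\cite{LMW}).

\begin{theorem}\label{GL}
  Let $P$ be a perverse sheaf on $T = \bG_m^r$.
\begin{enumerate}
\item For $s$ outside a countable union of proper analytic subsets, the
  map $H^*_c(T, P \otimes x^s) \lra H^*(T, P \otimes x^s)$ is an
  isomorphism, and both sides lie in degree zero.  In particular
  $\chi(P) \geq 0$.
\item If $P$ is simple and $\chi(P) = 0$, then, up to shift and twist by
  a local system of rank one, $P$ is the pull-back of a simple perverse
  sheaf from the quotient of $T$ by a nontrivial subtorus.
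\end{enumerate}
\end{theorem}

A simple summand of $u_*\bC$ may see only part of the branching of $u$.
The next proposition uses a volume form to find a simple sheaf that sees
all of it.

\begin{proposition}\label{sheaf}
  There are a quotient $q: T_0 \lra T$ by a subtorus, a local system
  $\cK$ of rank one and finite order on $Y^\circ$, and a simple perverse
  sheaf $P$ on $T$, with the following properties.
\begin{enumerate}
\item $\chi(P) > 0$, and a shift of $q^*P$ is a direct summand of
  $u_*\cK$.  In particular $P$ is the intersection complex of a local
  system with finite monodromy.
\item The support of $q^*P$ is $u(Y^\circ)$, and $u$ is {\'e}tale over
  the largest smooth open subset $\Xi \subset u(Y^\circ)$ on which $q^*P$
  is locally constant.
\item For very general $s$, the local system $\cL = \pi_*(\cK \otimes
  u^*q^*x^s)$ on $U$ is irreducible.
\item If $B$ has finite stabilizer, then $T = T_0$.
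\end{enumerate}
\end{proposition}
\begin{proof}
  Since $\pi$ is Galois, the Hurwitz formula shows that $K_Y$ is
  $\bQ$-linearly equivalent to $c \dv(u_0)$ for some $c \in \bQ$.  Choose
  a rational $k$-canonical form with divisor $kc \dv(u_0)$, and let
  $\Omega$ be its $k$-th root.  On $\{u_i \neq 0\}$, the multivalued form
  $(u_i/u_0)^c\, \Omega$ has no zeros or poles.  Let $\cK$ be the local
  system on $Y^\circ$ spanned by the branches of $\Omega$.

  Let $Y'$ be a normal Galois covering of $u(Y)$ that dominates $Y$ and
  on which $\Omega$ and all $(u_i/u_0)^c$ are single valued.  Let $\Theta$
  be its group.  Let $D$ be a branch divisor of $u$ in the smooth locus
  of $u(Y^\circ)$, and let $I \subset \Theta$ be the normal subgroup
  generated by the inertia groups over $D$.  We claim that
  $$ \Omega' = \sum_{g \in I} g^*\Omega = 0. $$

  Since $I$ is normal, $\Omega$ and $\Omega'$ transform by the same
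  character of $\operatorname{Gal}(Y'/Y)$.  So $f = \Omega'/\Omega$ is a
  rational function on $Y$.  Consider a prime divisor of $Y'$ in $\{u_i
  \neq 0\}$, with ramification index $\varepsilon$ over $Y$.  Along it,
  $(u_i/u_0)^c\,\Omega$ vanishes to order $\varepsilon-1$, and
  $(u_i/u_0)^c\,\Omega'$ is regular because each of its terms is.  So on
  $Y$ we have $\varepsilon \ord(f) + \varepsilon - 1 \geq 0$, that is,
  $\ord(f) \geq 0$.  Hence $f$ is constant.

  Now take a divisor of $Y$ that is ramified over $D$, and a divisor of
  $Y'$ above it.  The latter has ramification indices $\varepsilon$ over
  $Y$ and $\varepsilon' > \varepsilon$ over $u(Y)$.  The form $\Omega'$
  is regular there and invariant under inertia, so it vanishes to order
  at least $\varepsilon' - 1$.  As $\Omega$ vanishes to order
  $\varepsilon-1$, we get $f=0$.  This proves the claim.

  The operator $\sum_{g \in I} g^*$ commutes with $\Theta$.  So the
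  representation spanned by the conjugates of $\Omega$ has no
  $I$-invariants, and this holds for every $D$.  This representation is a
  quotient of the generic monodromy representation of $u_*\cK$.  Since
  $u$ is finite and $Y^\circ$ is smooth, $u_*\cK[N]$ is the intersection
  complex of its generic local system.  It therefore has a simple summand
  $P_0$, with support $u(Y^\circ)$, that is ramified along every $D$.  By
  purity of the branch locus, $P_0$ has property (2).

  Apply Theorem \ref{GL}(2) until the Euler characteristic is positive;
  the torus $T$ reached may be a point.  The twist has finite order along
  $\ker q$, so after splitting $q$ we may take it to have finite order
  and absorb it into $\cK$.  This gives (1) and (2).  The set $\Xi$ is
  stable under $\ker q$.  After an isogeny this action lifts to the
  {\'e}tale covering $u^{-1}(\Xi)$, and then to $Y$ by normalization.  So
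  $\ker q$ lies in the image of $\cA^0$, and Lemma \ref{aut} gives (4).

  For (3), let $M \subset H^1(Y^\circ, \bQ)$ be the span of the classes
  of the units $u_i/u_0$.  If $g \in G$ acts trivially on $M$, then
  $g^*u_i = c_i f u_i$ for constants $c_i$ and a single function $f$.
  Taking the product over $i$ shows that $f$ is constant, so $g=1$.  Let
  $M' \subset M$ be the subspace coming from $T$.  Since $G$ commutes
  with $\cA^0$, it preserves $M'$ and acts trivially on $M/M'$.  So it
  acts faithfully on $M'$.  For very general $s$, the $G$-conjugates of
  $\cK \otimes u^*q^*x^s$ are therefore distinct, and Mackey's criterion
  gives (3).
\end{proof}

\section{Applying the Mellin transform}\label{mellin}

Identify the cotangent bundle of $T = \bG_m^r$ with $T \times \bA^r$ by
means of the forms $\sum s_i\, dx_i/x_i$.  Let $P$ be a perverse sheaf
on $T$ whose characteristic cycle is defined over a field $F$.  The
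fiber of this cycle over the generic point of $\bA^r$ is an effective
zero-cycle on $T$ over $F(s)$.  We call its geometric points, counted
with multiplicity, the {\it critical points} of $P$.  We use two facts.
\begin{itemize}
\item There are $\chi(P)$ critical points (Franecki and Kapranov,
  \cite[Theorem 1.3]{FK}).
\item In a family $P_t$ over a punctured disc, the characteristic cycle
  of the nearby cycles is the limit of the characteristic cycles of the
  $P_t$ (Ginzburg and Sabbah, \cite{Gi, Sa}).
\end{itemize}

\begin{lemma}\label{denominators}
  There is a product $\delta(s)$ of nonzero linear forms with rational
  coefficients such that, for every critical point $x$, the elements
  $x_i^{\pm 1}$ are integral over $F[s][1/\delta]$.
\end{lemma}
\begin{proof}
  The point $(x,s)$ is the generic point of a conic Lagrangian variety,
  on which $\sum s_i\, dx_i/x_i = 0$.  Take a place of its function field
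  above a hypersurface of $\bA^r_F$, and put $a_i = \ord(x_i)$.  Taking
  residues shows that $\sum a_i s_i$ vanishes on the hypersurface.  So if
  some $a_i \neq 0$, the hypersurface is a rational hyperplane.  Only
  finitely many hypersurfaces occur in this way.
\end{proof}

With $x$ and $x'$ running over the critical points, it follows that
\begin{equation}\label{norm}
  \prod_x x_i \in F^* \cdot \bQ(s)^*, \qquad
  \delta^k \prod_{x,x'} (X - x_i/x_i') \in F[s,X]
\end{equation}
for some $k$.  We call the coefficients of these $r$ polynomials the
{\it critical coefficients} of $P$.  They are elements of $F$, and they
do not change when $P$ is translated.  They will play the part that
cross-ratios play on $\bP^1$.

Now let $C$ be a smooth affine curve over $\Qb$.  Let $\cP$ be the
intersection complex on $T \times C$ of an irreducible local system with
finite monodromy, on a subvariety over $\Qb$ that dominates $C$.
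Suppose that the family is topologically locally trivial over $C$, and
that its fibers $P_t$ are simple perverse sheaves with $\chi(P_t)>0$.
The critical coefficients are rational functions on $C$.

Fix $s^0 \in \bC^r$ with coordinates algebraically independent over
$\Qb$.  We also require that Theorem \ref{GL}(1) hold at $s^0$ for the
fibers over $\Qb$-points of all such families, and for their nearby
cycles; these are countably many conditions.  The spaces $H^0_c(T, P_t
\otimes x^{s^0})$ form a local system $\mathbb V$ on $C$.

\begin{proposition}\label{dichotomy}
\begin{enumerate}
\item Suppose that a critical coefficient has a pole at a puncture of
  $C$, and let $\gamma$ be the loop around it.  Then no positive power of
  $\gamma$ commutes, in the projective monodromy group of $\mathbb V$,
  with a subgroup of finite index.
\item If all critical coefficients are constant, then all but finitely
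  many of the $P_t$ are translates of one another.
\end{enumerate}
\end{proposition}
\begin{proof}
  We may shrink $C$ and replace it by finite coverings.  Let $t$ be a
  local parameter at a puncture.  Extend $\ord_t$ to $\Qb(C)(s)$ as the
  Gauss valuation, and then to an algebraic closure.  We may assume that
  each critical point has order in $\bZ^r$.  Let $n_a$ be the number of
  critical points of order $a$.

  We first compute the eigenvalues of $\gamma$.  Let $P^a_t$ be the
  translate of $P_t$ by $t^{-a}$, and let $\Psi^a$ be the perverse sheaf
  of nearby cycles of this family.  The critical points of $P^a_t$ that
  have a limit in $T$ come from those of order $a$.  By the two facts
  above, $\chi(\Psi^a) = n_a$.  After twisting by $x^{s^0}$, we have maps
  $$ H^0_c(T, \Psi^a) \lra H^0_c(T, P^a_t) \lra H^0(T, P^a_t) \lra
     H^0(T, \Psi^a) $$
  that commute with monodromy.  Their composite forgets supports, so it
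  is an isomorphism by Theorem \ref{GL}(1).  The monodromy of $\Psi^a$ is
  quasi-unipotent, since $\cP$ is of geometric origin.  Undoing the
  translation, we find that $\gamma$ has at least $n_a$ eigenvalues on
  $\mathbb V$ of the form
  \begin{equation}\label{eigen}
    \exp\bigl(\pm 2\pi i \langle a, s^0 \rangle\bigr) \cdot
    (\text{root of unity}),
  \end{equation}
  with a sign that is fixed by conventions.  Different $a$ give disjoint
  sets of numbers, and $\sum n_a$ is the rank of $\mathbb V$.  So these
  are all the eigenvalues.

  Next we describe $\mathbb V$ algebraically, following Loeser and Sabbah
  (\cite{LoS}).  Let $M$ be the module of global sections of the simple
  regular holonomic $D$-module over $\Qb$ that corresponds to $\cP$.  Let
  $s_i$ act on $M$ as $-x_i \partial/\partial x_i$, and put
  $$ k = \Qb(s), \qquad V = k \otimes_{\Qb[s]} M. $$
  Extending scalars by $s \mapsto s^0$ turns $V$ into the top relative de
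  Rham cohomology of $M \otimes x^{s^0}$.  So $V$ is a vector bundle with
  regular connection on $C_k$, and its extension to $\bC$ corresponds to
  $\mathbb V$.  Multiplication by $x_i$ is a bijection of $V$ that
  commutes with the connection and is semilinear for an integral
  translation of $s$.  Since $M$ is simple, it embeds in $V$.  For the
  same reason, {\it no proper nonzero subconnection of $V$ is stable under
    all $x_i^{\pm 1}$}, since its intersection with $M$ would be a proper
  nonzero submodule.

  Suppose that the hypothesis of (1) holds.  Then some $x_i/x'_i$ has
  nonzero order, so $n_a > 0$ for at least two values of $a$.  Fix one of
  them.  The formal connection $V \otimes k((t))$ has a canonical
  projector $p$ onto its part with exponents in $\pm\langle a,s \rangle +
  \bQ$, the sign corresponding to \eqref{eigen}.  We have $p \neq 0,1$.
  This set of exponents is stable under integral translations of $s$, so
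  $p$ commutes with the $x_i$.

  Suppose that a power of $\gamma$ commutes up to scalars with a subgroup
  of finite index.  The scalars are roots of unity of bounded order, as
  we see from determinants.  So after a finite covering, $\gamma$ is
  central in the monodromy group.  Its spectral projector for the
  eigenvalues \eqref{eigen} is then an endomorphism of $\mathbb V$.  By
  regularity it is an algebraic horizontal endomorphism of $V \otimes_k
  \bC$, and its expansion at the puncture is $p$.  Horizontal
  endomorphisms commute with extension of scalars, so $p$ is the
  expansion of a horizontal endomorphism of $V$ itself.  Its kernel is
  stable under the $x_i^{\pm 1}$.  This contradiction proves (1).

  For (2), the ratios $x_i/x'_i$ are algebraic over $k$.  By the first
  part of \eqref{norm}, we may translate $\cP$, after a finite covering,
  so that all critical points are algebraic over $k$.  Then $n_a = 0$ for
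  $a \neq 0$ at every puncture, so all exponents of $V$ are rational.
  Let $\overline V$ be Deligne's extension of $V$ to the compactification
  of $C$, with exponents in $[0,1)$.  Spread it out to a family
  $\overline V(s)$ of logarithmic connections over an open subset of
  $\bA^r$.

  The pairs $(s,s')$ with $\overline V(s) \cong \overline V(s')$ form a
  constructible set.  The operators $x_i$ show that it contains $(s,
  s+n)$ for generic $s$ and every $n \in \bZ^r$.  It is therefore dense,
  and so it contains a dense open set.  Choosing $s'$ over $\Qb$, we find
  a connection $V_0$ over $\Qb$ that is isomorphic to $V$ over $\overline
  k$, and hence over the infinite field $k$.

  Let $V_1 \subset V_0$ be a simple subconnection.  The sum of all copies
  of $V_1$ in $V$ is stable under $k$ and the $x_i^{\pm 1}$, so it is
  $V$.  Thus $M$, as a module over the differential operators on $C$, is
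  also a sum of copies of $V_1$.  This means that $M = M_0 \otimes_\Qb
  V_1$ for a $D$-module $M_0$ on $T$.  So the fibers of the translated
  family are isomorphic.
\end{proof}

\section{Finiteness of branch divisors}\label{proofs}

\begin{proof}[Proof of Theorem 2]
  We may assume that $\cF$ is stable under $\SL_{N+1}$.  Let $\Sigma$ be
  its set of $K$-points with good reduction outside $S$, and suppose that
  $\Sigma$ meets infinitely many orbits.  Let $Z \subset \cH_b$ be
  minimal among the closed stable subsets such that $Z \cap \Sigma$ meets
  infinitely many orbits.  Then $Z$ is irreducible and has no dense
  orbit.  The set $Z \cap \Sigma$ is stable under the Zariski dense group
  $\SL_{N+1}(\bZ)$, so it is dense in $Z$.  From now on we enlarge $K$
  and $S$ as needed, keeping $\Sigma$ fixed.

  Let $Z^+ \subset Z$ be the open set where $e$ takes its generic value.
  By Rosenlicht's theorem, some smooth stable dense open set $Z^\circ
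  \subset Z^+ \cap \cF$ has a geometric quotient $W^\circ$.  It has
  positive dimension.  Apply Proposition \ref{sheaf} to a hypersurface
  above the geometric generic point of $W^\circ$, and spread out.  After
  shrinking $W^\circ$, we obtain a connected finite {\'e}tale covering
  $W_1 \lra W^\circ$, a lifting $W_1 \lra Z^\circ$, and a family of data
  $(B, Y, G, u, \cK, P)$ over $W_1$.  We may assume that $W^\circ$ is
  smooth, and that these families and $Z^\circ \lra W^\circ$ are
  topologically locally trivial.  We may also assume that Proposition
  \ref{sheaf} holds in every fiber, and that the critical coefficients
  are regular on $W_1$ and specialize to those of the fibers.  Let $f_1,
  \dots, f_\nu \in \CO(W^\circ)$ be the coefficients of their
  characteristic polynomials over $W^\circ$.

  \medskip\noindent {\it The map $(f_1, \dots, f_\nu)$ is generically
    finite.}  Otherwise the critical coefficients are constant on a curve
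  $C \subset W_1$.  By Proposition \ref{dichotomy}(2), after rescaling
  the $u_i$, almost all $t \in C$ give the same sheaf $q^*P_t$, and hence
  the same set $\Xi$.  Now $\Xi$ has finitely many {\'e}tale coverings of
  given degree, and $Y_t$ is the normalization of the closure of $\Xi$ in
  one of them.  So there are finitely many possibilities for $(Y_t,
  u_t)$.  For each of them, the linear algebraic group $\cA$ has finitely
  many conjugacy classes of subgroups of order $|G|$.  Since $\bP^N =
  Y_t/G$, and $B_t$ is the image of $\{\prod u_i = 0\}$, the $B_t$ lie in
  finitely many orbits.  This is absurd, as $C$ is not contracted in
  $W^\circ$.

  \medskip\noindent {\it The group $\Gamma$.}  Fix a base point in
  $W_1(\Qb)$.  Choose $s^0$ as in Section \ref{mellin}, and so that the
  local system $\cL$ of Proposition \ref{sheaf} on the complement $U$ at
  this point is irreducible.  Put $\Pi = \pi_1(Z^\circ)$.  Orbits of
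  $\SL_{N+1}$ are connected and have finite fundamental group, so $\Pi$
  maps onto $\pi_1(W^\circ)$ with finite kernel $\Pi_0$.

  The group $\Pi$ permutes the isomorphism classes of local systems on
  $U$.  The class of $\cL$ is fixed by the image of $\pi_1(W_1)$, so it
  has a finite orbit.  Let $\Pi_1$ be the subgroup fixing every member
  $\cL'$ of this orbit.  By Schur's lemma, $\Pi_1$ acts projectively on
  each $H^*_c(U, \cL')$.  Let $\Pi_2$ be the common kernel of these
  actions, which is normal in $\Pi$, and put $\Gamma = \Pi/\Pi_0\Pi_2$.
  The group $\Pi_1/\Pi_2$ is finitely generated and linear, so it is
  residually finite by Malcev's theorem.  Hence so are $\Pi/\Pi_2$ and
  its quotient $\Gamma$ by a finite normal subgroup.  Note that $\Gamma$
  is a quotient of $\pi_1(W^\circ)$.  It has the following properties.
\begin{itemize}
\item[(a)] If a punctured curve in $Z^\circ$ has its limit in $Z^+$, then
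  the loop around the puncture is trivial in $\Gamma$.
\item[(b)] If some $f_i$ has a pole at a puncture of a curve over $\Qb$
  mapping to $W^\circ$, then the loop around it has infinitely many
  conjugates in $\Gamma$.
\end{itemize}
  Property (a) is Proposition \ref{acyclic}, applied to each $\cL'$.  For
  (b), lift a finite covering of the curve to $W_1$ so that a critical
  coefficient has a pole.  On this covering, $\mathbb V$ is a summand of
  the local system $H^*_c(U_t, \cL)$, by Proposition \ref{sheaf}(1) and
  the K{\"u}nneth formula.  If the loop had finitely many conjugates in
  $\Gamma$, its lift would have finitely many in $\Pi/\Pi_2$.  This
  contradicts Proposition \ref{dichotomy}(1).

  \medskip\noindent {\it Conclusion.}  Let $\widetilde Z \lra Z^+$ be a
  projective resolution that is an isomorphism over $Z^\circ$.  By (a)
  and purity, the covering of $Z^\circ$ given by any finite quotient of
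  $\Gamma$ extends to an {\'e}tale covering of $\widetilde Z$.  By (a) and
  (b), the $f_i$ have no poles on $\widetilde Z$.  By $(\dagger)$,
  applied to $Z \setminus Z^+$, the points of $\Sigma \cap Z^\circ$ are
  $S$-integral on $Z^+$, and therefore on $\widetilde Z$.  So we may
  assume that the $f_i$ take values in $\fo_S$ at these points.  By the
  Chevalley-Weil theorem, the points lift to each of the coverings over a
  single number field.

  Let $W$ be a smooth projective compactification of $W^\circ$, with
  simple normal crossings boundary, on which $[1 : f_1 : \dots : f_\nu]$
  is a morphism.  Let $L$ be the pull-back of the hyperplane at infinity.
  It is big because the morphism is generically finite, and each of its
  components is a pole of some $f_i$.  By (b) and the last paragraph,
  Proposition \ref{siegel} applies to the image of $\Sigma \cap Z^\circ$.
  This image is dense, so we have a contradiction.
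\end{proof}

To pass from $\Kb$ to $K$ we need one more fact.

\begin{proposition}\label{closed}
  Let $B$ be a split hypersurface with finite stabilizer.  If $B_0$ lies
  in the closure of the orbit of $B$ in $\cH_b$, and $e(B_0) = e(B)$,
  then $B_0$ lies in the orbit.
\end{proposition}
\begin{proof}
  Write $B_0$ as the limit of $B_t = g(t)^{-1}B$, where the matrix $g(t)$
  is holomorphic on a disc and $g(0) \neq 0$.  In the notation of
  Proposition \ref{acyclic}, this gives a map $g: \cU^* \lra U$.  Take
  $\cL$ as in Proposition \ref{sheaf}, with $s=s^0$.  Here $T = T_0$, and
  $H^N_c(U, \cL)$ and $H^N(U,\cL)$ are nonzero.

  For $y \in U_0$, the central loop $\gamma_y$ acts on $g^*\cL$ by a
  scalar.  By Proposition \ref{acyclic}, this scalar is the monodromy on
  $H^N_c(U_t, g^*\cL)$.  That monodromy is trivial, since $g$ trivializes
  the family.  So $g(\gamma_y)$ acts trivially on $\cL$.  It therefore
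  lifts to a loop in $Y^\circ$ along which $u^*x^{s^0}$ has finite order.
  This forces each $u_i/u_0$ to have order zero at $t=0$.  Since $Y^\circ$
  is finite over $T_0$, the point $g(t)y$ has a limit in $U$.  As $U$ is
  affine, $g$ extends to a holomorphic map $\cU \lra U$.

  If $g(0)$ were singular, $g$ would send $U_0$ into a hyperplane section
  of $U$, which is affine of dimension $N-1$.  The map
  $$ H^N(U, \cL) \lra H^N(\cU, g^*\cL) \cong H^N(U_0, g^*\cL) $$
  would then be zero.  But it is injective, since $g: U_t \lra U$ is an
  isomorphism.  So $g(0)$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem 1]
  The degree of $B_\varphi$ is at most $(N+1)(d-1)d^{N-1}$, so we may fix
  it.  In any irreducible family of endomorphisms, the reduced branch
  divisor and the components of its inverse image spread out from the
  geometric generic point.  So the maps satisfying $(*)$ form a
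  constructible set, and so do their branch divisors.  These divisors are
  split by Lemma \ref{jacobian}.  By Theorem 2, those with good reduction
  lie in finitely many orbits.  The complement of each has finitely many
  {\'e}tale coverings of degree $d^N$.  This proves (1).

  For (2), fix one orbit $O$, with finite stabilizer, and a $K$-point
  $B_1$ of it.  Enlarge $S$ so that it contains the primes dividing $d$,
  and so that the orbit map $\PGL_{N+1} \lra O$ extends to a finite
  {\'e}tale map over $\fo_S$.  By Proposition \ref{closed} and
  $(\dagger)$, we may assume that the branch divisors in $O$ with good
  reduction are $\fo_S$-points of $O$.  The fibers over these points are
  torsors under the stabilizer of $B_1$, a finite {\'e}tale group scheme
  over $\fo_S$.  By Hermite's theorem there are finitely many such
  torsors.  So the points lie in finitely many orbits of
  $\PGL_{N+1}(\fo_S)$.  This group preserves simple good reduction, so we
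  may fix $B = B_\varphi$ itself.

  Each $\varphi$ extends to $\bP^N_{\fo_S}$, and its reductions are
  separable because $d$ is an $S$-unit.  So its Jacobian is nonzero in
  every fiber, and $\varphi$ is {\'e}tale over the complement $U_S$ of the
  closure of $B$.  Suppose that two such coverings are isomorphic over
  $\Kb$.  Their scheme of isomorphisms is finite {\'e}tale over $U_S$, of
  bounded degree.  If $K'$ is the field of definition of an isomorphism,
  then this scheme has a component with generic fiber $U \times_K K'$.
  Since $U_S$ is smooth over $\fo_S$ with nonempty fibers, $K'$ is
  unramified outside $S$.  By Hermite's theorem, all these fields lie in
  one finite Galois extension of $K$.  The group of deck transformations
  is finite, so a covering has finitely many forms that are split by this
  extension.  Finally, an isomorphism of coverings over $K$ is an element
  of $\PGL_{N+1}(K)$.  This proves (2).
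\end{proof}

It remains to justify the remarks after Theorem 1.  If each fiber of
$\varphi$ contains an unramified point, then $(*)$ holds, and the
stabilizer of $B_\varphi$ is finite by Lemma \ref{aut}.  This condition
on $\varphi$ is open, because $\bP^N$ is proper.  For $d \geq 3$, take a
simply branched rational function $g$ of degree $d$, and let $\varphi$ be
the induced map on $\operatorname{Sym}^N \bP^1 = \bP^N$.  Given a divisor
$\sum m_i y_i$ with the $y_i$ distinct, choose an unramified point $x_i$
of $g$ above each $y_i$.  Then $\varphi$ is unramified at $\sum m_i x_i$.
So the open set is nonempty.

\section{Extensions of Theorem 1}\label{last}

\subsection{Other varieties}
Szpiro and Tucker recover Shafarevich's theorem on elliptic curves from
their result.  In higher dimension, Theorem 2 applies directly to many
varieties other than $\bP^N$.

\begin{mainthree}
  Fix $K$, $S$, and integers $N \geq 1$, $n \geq 2$, $a \geq 1$, and $c$.
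  Consider finite surjections $\varphi: X \lra \bP^N_K$ of degree $n$,
  where $X$ is smooth and geometrically connected and $\omega_X^{\otimes
    a} \cong \varphi^*\CO(c)$.  Suppose that each geometric fiber contains
  an unramified point, and that $\varphi$ has critically good reduction
  outside $S$.  Then there are finitely many pairs $(X, \varphi)$, up to
  isomorphisms of source and target over $\Kb$.
\end{mainthree}
\begin{proof}
  The ramification divisor is $\bQ$-linearly equivalent to $(N+1+c/a)
  \varphi^*\CO(1)$.  So $B_\varphi$ has bounded degree, and it is split by
  Lemma \ref{jacobian}.  Stratify $\cH_b$ so that the complements are
  topologically locally trivial along each stratum.  By the Riemann
  existence theorem, their coverings of degree $n$ then occur in finitely
  many algebraic families.  The geometric hypotheses are constructible in
  these families.  Now apply Theorem 2 as in the proof of Theorem 1(1).
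\end{proof}

Every canonically polarized, Calabi-Yau, or Fano variety has projections
satisfying these geometric hypotheses.  Take $N+1$ general sections of a
high power of $\omega_X^{\pm 1}$, or of any ample bundle in the
Calabi-Yau case.  The usual dimension count on jets shows that each fiber
has at most $N$ ramified points, with multiplicities bounded in terms of
$N$.  The degree, on the other hand, grows with the power.

\subsection{The excluded maps}
We do not know whether $(*)$ can be dropped from Theorem 1(1).  It is
used only to make the map $u$ finite.  Nor do these methods prove the
Shafarevich conjecture for smooth hypersurfaces.  When $N \geq 2$, the
complement of a smooth hypersurface has a finite cyclic fundamental
group, and the hypersurface is not split.

\subsection{Effective bounds}
For $N=1$ the theorem of Birch and Merriman has an effective form.  Our
proof relies on the subspace theorem and gives no bound for heights.  In
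the spirit of \cite[5.4]{ST}, one may ask whether the height of a
suitable equation for $B_\varphi$ is bounded by a constant times $1 +
\sum \log Nv$, where the sum runs over the places at which $e(B_\varphi)$
changes.

\end{document}
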